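\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\spl}[3]{[\,#1\mid_{#2}#3\,]}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title[Hilbert polynomials of Schubert varieties]
{Schubert varieties whose Hilbert polynomials have nonnegative coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a permutation $w$ and a dominant weight $\lambda$ of $GL_n$, let
$$D_w(\lambda)=\dim H^0(X_w,L_\lambda)$$
be the dimension of the corresponding Demazure module. Alexandersson and
Alhajjar conjectured that the polynomial $D_w(t\lambda)$ has nonnegative
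coefficients. We prove this for every $\lambda$, in a multivariate form,
whenever $w$ avoids the patterns $4123$, $52143$, $52413$, $53142$ and $53412$,
and also whenever $X_w$ is toric. The first class is exponentially larger than
the class of $312$-avoiding permutations, which was treated by Jochemko and
Menon \cite{JM}, and unlike that class it contains singular Schubert varieties.
The general conjecture remains open.

The proof replaces each coordinate of $\lambda$ by a step function on $[0,1]$.
A Demazure operator then acts by splicing two step functions at a variable
point. The same device expresses $D_w$, for every $w$, as an average of
products of linear factors.
\end{abstract}

\maketitle

\section{Introduction}

By Weyl's formula, the dimension of the irreducible representation of $GL_n$
with highest weight $\lambda=(\lambda_1\geq\dots\geq\lambda_n)$ is a polynomial
with nonnegative coefficients in the gaps $a_i=\lambda_i-\lambda_{i+1}$.
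Demazure modules have no such product formula. The dimension of the one indexed
by $\lambda$ and $w\in S_n$ is
\begin{equation}\label{eq:D}
D_w(\lambda)=\dim H^0(X_w,L_\lambda)=(\pi_w x^\lambda)(1,\dots,1),
\end{equation}
where $X_w$ is a Schubert variety in the variety of complete flags, $L_\lambda$
is the line bundle of weight $\lambda$, and $\pi_w$ is the Demazure operator
\cite{Dem,And}. In 2018, Alexandersson and Alhajjar \cite[Conjecture 10]{AA}
conjectured that the Hilbert polynomial $D_w(t\lambda)$ nevertheless has
nonnegative coefficients in $t$, for all $w$ and $\lambda$. We shall study the
stronger assertion that $D_w$ has nonnegative coefficients as a polynomial in
$a_1,\dots,a_{n-1}$.

When $\lambda$ has a single nonzero gap, $D_w(\lambda)$ counts bounded plane
partitions of a fixed shape, and the conjecture follows from a theorem of
Ferroni, Morales and Panova \cite{FMP}. Jochemko and Menon \cite{JM} extended
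that theorem to marked order polytopes. They deduced the conjecture for all
$\lambda$ when $w$ avoids the pattern $312$, in which case $\pi_wx^\lambda$ is a
flagged Schur polynomial \cite[Theorem 14.1]{PS}. To our knowledge this is the
best published result for general $\lambda$. It concerns $4^{n-o(n)}$
permutations, and all of the corresponding Schubert varieties are smooth.

Here we prove the conjecture for all $\lambda$ when $w$ avoids the five patterns
\begin{equation}\label{eq:patterns}
4123,\qquad 52143,\qquad 52413,\qquad 53142,\qquad 53412
\end{equation}
(Theorem 1). There are at least $5^{n-o(n)}$ such permutations (Corollary 1).
They include all $312$-avoiding permutations, as well as $3412$ and $4231$, the
two patterns which govern singularities \cite{LaS}. We also prove it for all
toric Schubert varieties (Corollary 2). We do not prove the conjecture in full;
Section 6 identifies the step at which our argument stops.

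The conjecture is also a statement about lattice points. By a theorem of
Kiritchenko, Smirnov and Timorin \cite{KST}, $D_w(t\lambda)$ is the Ehrhart
polynomial of a union of faces of the Gelfand--Tsetlin polytope, the faces
introduced by Kogan \cite{Kog}. If $w$ avoids $312$, there is just one face, and
it is a marked order polytope. Otherwise one has in general to count the points
of several overlapping faces, and inclusion--exclusion introduces signs.

\medskip

Let us indicate how we deal with these signs. Setting $x_n=1$ in
$\pi_wx^\lambda$ gives a sum of Demazure characters of $GL_{n-1}$, indexed by
weights which interlace $\lambda$. This branching rule is positive, but it does
not lend itself to an induction, since summing a polynomial over an interval of
integers need not preserve the nonnegativity of its coefficients.

We therefore enlarge the set of weights. The starting point is the classical
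formula
$$\log x=\int_0^1\frac{x-1}{1+p(x-1)}\,dp.$$
Inserting a step function $M(p)$ into the integrand and exponentiating, we
obtain a power series which is $x^m$ when $M$ is the constant $m$. In this
larger setting, the sum of $x^m$ over an interval of integers becomes an
integral over $p$, whose integrand is obtained by splicing the two endpoints of
the interval at $p$ (Lemma 1). No Bernoulli numbers appear.

For a closed interval, splicing respects the order of the coordinates of the
weight. The overlaps between Kogan faces force us to use half-open intervals as
well, and these disturb the order by one unit. A later sum over a closed
interval can absorb this loss, but a later sum over a half-open interval cannot.
The avoidance of the patterns \eqref{eq:patterns} guarantees that the loss is
always passed to closed intervals. This is the content of Theorem 2, from which
Theorem 1 follows at once.

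Splicing also gives a formula for $D_w$ which is valid for every $w$
(Theorem 3). It is an average over the orderings of the letters of a reduced
word. For order polynomials of fences, formulas given by averaging over the
labelings of the poset were found by Kahane \cite{Kah}; see also Huang
\cite{Hua}.

\section{Branching for Demazure operators}

We first fix notation. Let $R=\R[a_1,\dots,a_d]$ be a polynomial ring, and let
$R_+$ be the set of polynomials with nonnegative coefficients. We write
$f\succeq g$ if $f-g\in R_+$. We work in the ring of formal power series
$R[[x_1-1,\dots,x_n-1]]$, and we write $\ev$ for evaluation at
$x_1=\dots=x_n=1$.

Permutations are written in one-line notation, so that $ws_i$ is obtained from
$w$ by exchanging the entries in positions $i$ and $i+1$. We say that $w$ has an
{\it ascent} at $i$ if $w(i)<w(i+1)$, and a {\it descent} at $i$ otherwise. The
transposition $s_i$ acts on series by exchanging $x_i$ and $x_{i+1}$, and we put
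\begin{equation}\label{eq:pi}
\pi_if=\frac{x_if-x_{i+1}s_if}{x_i-x_{i+1}}
      =f+x_{i+1}\,\frac{f-s_if}{x_i-x_{i+1}}.
\end{equation}
The operator $\pi_i$ commutes with multiplication by any series fixed by $s_i$.
These operators are idempotent and satisfy the braid relations. Hence
$\pi_w=\pi_{i_1}\cdots\pi_{i_\ell}$ does not depend on the choice of a reduced
word $w=s_{i_1}\cdots s_{i_\ell}$, and
\begin{equation}\label{eq:hecke}
\pi_w\pi_i=\begin{cases}\pi_{ws_i}&\text{if $w$ has an ascent at $i$,}\\
\pi_w&\text{if $w$ has a descent at $i$.}\end{cases}
\end{equation}

Integrals of series with respect to a real parameter are taken coefficient by
coefficient. Each coefficient of $\pi_wf$ is a linear combination of finitely
many coefficients of $f$, so $\pi_w$ commutes with such integrals.

For monomials, the next proposition is essentially the description of Demazure
characters by Kogan faces \cite{Kog,KST}, restricted to one row of a
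Gelfand--Tsetlin pattern. We need it for arbitrary products of series in one
variable. The right-hand side is not multilinear in these series term by term,
so we give a direct proof.

Let $\varphi_1,\dots,\varphi_n\in R[[x-1]]$ satisfy $\varphi_j(1)=1$, and put
$$B_m=\frac{x\varphi_m-\varphi_{m+1}}{x-1},\qquad
B_m^\circ=\frac{\varphi_m-\varphi_{m+1}}{x-1}=B_m-\varphi_m.$$
If $\varphi_j=x^{\lambda_j}$, then $B_m$ is the sum of $x^r$ over
$\lambda_{m+1}\leq r\leq\lambda_m$, and $B_m^\circ$ is the sum over
$\lambda_{m+1}\leq r<\lambda_m$. Fix $k$ with $1\leq k\leq n-1$. For
$k\leq m\leq n-1$, define
$$h_m(x_1,\dots,x_m)=\pi_m\pi_{m-1}\cdots\pi_k
\bigl(\varphi_1(x_1)\cdots\varphi_{m+1}(x_{m+1})\bigr)\Big|_{x_{m+1}=1}.$$

\begin{proposition}
We have $h_k=\varphi_1(x_1)\cdots\varphi_{k-1}(x_{k-1})B_k(x_k)$, and for
$k<m\leq n-1$,
$$h_m=h_{m-1}B_m^\circ(x_m)+\pi_{m-1}\bigl(h_{m-1}\varphi_m(x_m)\bigr).$$
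\end{proposition}

\begin{proof}
Put $g_k=\varphi_1(x_1)\cdots\varphi_k(x_k)$ and
$g_{m+1}=\pi_m\bigl(g_m\varphi_{m+1}(x_{m+1})\bigr)$. Both $g_m$ and $h_m$ are
series in $x_1,\dots,x_m$, and we display only their last argument. Thus
$h_m=g_{m+1}(1)$. Setting $x_{m+1}=1$ in \eqref{eq:pi} gives
\begin{equation}\label{eq:hg}
(x-1)h_m(x)=x\,g_m(x)-g_m(1)\varphi_{m+1}(x).
\end{equation}
For $m=k$, this is the first assertion.

Now let $m>k$. Write $y=x_{m-1}$, $z=x_m$ and $f=h_{m-1}(y)\varphi_m(z)$. Using
\eqref{eq:hg} with $m-1$ in place of $m$, we find
\begin{align*}
(y-z)g_m&=y\,g_{m-1}(y)\varphi_m(z)-z\,g_{m-1}(z)\varphi_m(y)\\
&=(y-1)f-(z-1)s_{m-1}f,
\end{align*}
because the two terms containing $g_{m-1}(1)$ cancel. Therefore
$$z\,g_m=zf+(z-1)\,z\,\frac{f-s_{m-1}f}{y-z}=f+(z-1)\pi_{m-1}f.$$
Substituting this and $g_m(1)=h_{m-1}(y)$ into \eqref{eq:hg} yields
$$(z-1)h_m=h_{m-1}(y)\bigl(\varphi_m(z)-\varphi_{m+1}(z)\bigr)
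+(z-1)\pi_{m-1}f,$$
and it remains to divide by $z-1$.
\end{proof}

We shall use Proposition 1 in the following form. Let $v\in S_{n-1}$, let
$k<m\leq n-1$, and let $G$ be a series in $x_{m+1},\dots,x_{n-1}$. Multiplication
by $G$ commutes with $\pi_{m-1}$. So if $v$ has a descent at $m-1$, then
\eqref{eq:hecke} gives
\begin{equation}\label{eq:descent}
\pi_v(h_mG)=\pi_v\bigl(h_{m-1}B_m(x_m)G\bigr),
\end{equation}
while if $v$ has an ascent at $m-1$, it gives
\begin{equation}\label{eq:ascent}
\pi_v(h_mG)=\pi_v\bigl(h_{m-1}B_m^\circ(x_m)G\bigr)
+\pi_{vs_{m-1}}\bigl(h_{m-1}\varphi_m(x_m)G\bigr).
\end{equation}

\section{Schubert cells and starlike permutations}

One might first try to prove the conjecture one Schubert cell at a time. Put
$\bar\pi_i=\pi_i-1$, and define $\bar\pi_w$ by means of a reduced word. Then
$\pi_w=\sum_{v\leq w}\bar\pi_v$, the sum being taken over a Bruhat interval
\cite{LS}. Thus $D_w$ is a sum of the polynomials
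$A_v(\lambda)=\ev\bar\pi_vx^\lambda$. If $\lambda$ is a fundamental weight, each
nonzero $A_v(t\lambda)$ is the order polynomial of a Young diagram, and its
coefficients are nonnegative by \cite{FMP}. For general $\lambda$ this fails.

\begin{example}
Let $u=54321$, $w=543261=us_5$ and $\lambda=(5,4,3,2,1,0)$. The operator
$\bar\pi_u$ is antisymmetrization in $x_1,\dots,x_5$, followed by multiplication
by $x_2x_3^2x_4^3x_5^4/\prod_{i<j}(x_i-x_j)$. Hence
$\ev\bar\pi_ux^\mu=\prod_{i<j\leq5}(\mu_i-\mu_j)/(j-i)$. At $x_6=1$ we have
$\bar\pi_5x_5^t=\sum_{r=1}^tx_5^{t-r}$, and so
$$A_w(t\lambda)=\frac{t^6}{24}\sum_{r=1}^t(r+t)(r+2t)(r+3t)(r+4t).$$
The linear term of the sum comes from $\sum r^4$ alone, and equals $-t/30$. The
coefficient of $t^7$ in $A_w(t\lambda)$ is therefore $-1/720$.
\end{example}

Accordingly, we shall work with closed Schubert varieties throughout. The ones
to which our method applies are described by the following condition.

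\begin{definition}
An {\it increasing pair} in a word of distinct integers is a pair of letters, not
necessarily adjacent, of which the smaller comes first. The word is a {\it star}
if it has no increasing pair, or if some letter belongs to all of its increasing
pairs.

The {\it tail} of an entry $e$ of a permutation is the subword formed by the
entries which are smaller than $e$ and lie to its right. A permutation is
{\it starlike} if all of its tails are stars.
\end{definition}

If the edges of a graph have no common vertex, then the graph contains a triangle
or two disjoint edges. A triangle of increasing pairs is an occurrence of $123$.
The permutations of four letters which avoid $123$ and have two disjoint
increasing pairs are $2143$, $2413$, $3142$ and $3412$. It follows that a
permutation is starlike if and only if it avoids the patterns
\eqref{eq:patterns}. For comparison, a permutation avoids $312$ if and only if
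all of its tails are decreasing.

We can now state our main result.

\begin{theorem}
If $w\in S_n$ is starlike, then $D_w(\lambda)$ is a polynomial with nonnegative
coefficients in the gaps $a_i=\lambda_i-\lambda_{i+1}$.
\end{theorem}

We postpone the proof in order to record what the theorem says about the
conjecture. Let $w_0$ denote the longest element of $S_n$.

\begin{corollary}
\begin{enumerate}
\item[(i)] If $w$ or $w_0ww_0$ is starlike, then $D_w(t\lambda)$ has nonnegative
coefficients in $t$ for every dominant weight $\lambda$.

\item[(ii)] For $n\geq2$, the number of starlike permutations in $S_n$ is at
least
$$\sum_{j=0}^{n-2}\binom{n-2}{j}C_{j+1}=5^{n-o(n)},$$
where $C_j$ is the $j$th Catalan number.
\end{enumerate}
\end{corollary}

\begin{proof}
\begin{enumerate}
\item[(i)] If $w$ is starlike, replace $a_i$ by $ta_i$ in Theorem 1. The
substitution $x_i\mapsto x_{n+1-i}^{-1}$ conjugates $\pi_i$ to $\pi_{n-i}$ and
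reverses the sequence of gaps of a monomial. Hence $D_{w_0ww_0}$ is obtained from
$D_w$ by reversing the order of $a_1,\dots,a_{n-1}$, and the other case follows.

\item[(ii)] Begin with the permutation $12$, and insert the entries $3,\dots,n$
in turn. Inserting a new largest entry does not change the old tails. Suppose
that the longest decreasing suffix of the current permutation has length $b$.
This suffix is not the whole permutation. We may insert the new entry with $r$
entries to its right, for any $0\leq r\leq b$; its tail is then decreasing, and
$b$ is replaced by $r+1$. We may also insert it with $b+1$ entries to its right;
its tail is then a star, and $b$ does not change. Starting from $b=1$, there are
$C_{j+1}$ sequences of $j$ steps of the first kind, and these steps may occupy any
$j$ of the $n-2$ places. The estimate follows from $C_j=4^{j-o(j)}$.
\end{enumerate}
\end{proof}

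The proof of Theorem 1 is by induction on $n$. For the induction to close, we
must prove it for a larger class of weights.

\section{Weights which vary over an interval}

A {\it profile} is a step function $M:[0,1]\to R$. We identify the elements of
$R$ with the constant profiles. To a profile we attach the series
$$E_M(x)=\exp\left(\int_0^1M(p)\,\frac{x-1}{1+p(x-1)}\,dp\right)\in R[[x-1]].$$
We have $E_M(1)=1$ and $E_{M+N}=E_ME_N$. If $M$ is a constant integer $m$, then
$E_M=x^m$. Given $w\in S_n$ and profiles $M_1,\dots,M_n$, put
$$\lp w;M_1,\dots,M_n\rp=\ev\pi_w\bigl(E_{M_1}(x_1)\cdots E_{M_n}(x_n)\bigr)\in R.$$

Let $c(w)$ be the least $c$ such that $w(c)>w(c+1)>\dots>w(n)$.

\begin{definition}
The profiles $M_1,\dots,M_n$ are {\it admissible} for $w$ if the following hold
for all $p\in[0,1]$ and all $i<j$:
\begin{enumerate}
\item[(i)] $M_i(p)-M_j(p)\succeq-1$.

\item[(ii)] If $i<c(w)$, then $M_i(p)-M_j(p)\succeq0$.
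\end{enumerate}
\end{definition}

\begin{theorem}
If $w\in S_n$ is starlike and $M_1,\dots,M_n$ are admissible for $w$, then
$\lp w;M_1,\dots,M_n\rp\in R_+$.
\end{theorem}

\begin{proof}
For profiles $M$ and $N$, and for $p\in[0,1]$, let $\spl MpN$ denote the profile
which agrees with $M$ on $[0,p)$ and with $N$ on $[p,1]$. We call it the
{\it splice} of $M$ and $N$ at $p$. The proof rests on the following two
identities.

\begin{lemma}
For any profiles $M$ and $N$,
\begin{align}
\frac{E_M-E_N}{x-1}&=\int_0^1\bigl(M(p)-N(p)\bigr)\,E_{\spl{M-1}pN}\,dp,
\label{eq:open}\\
\frac{xE_M-E_N}{x-1}&=\int_0^1\bigl(M(p)-N(p)+1\bigr)\,E_{\spl MpN}\,dp.
\label{eq:closed}
\end{align}
\end{lemma}

\begin{proof}
Each coefficient of $E_{\spl MpN}$ is a continuous, piecewise polynomial function
of $p$. The series equals $E_N$ at $p=0$ and $E_M$ at $p=1$. Away from finitely
many values of $p$,
\begin{equation}\label{eq:derivative}
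\frac{\partial}{\partial p}E_{\spl MpN}
=\bigl(M(p)-N(p)\bigr)\frac{x-1}{1+p(x-1)}\,E_{\spl MpN}.
\end{equation}
Now $E_{\spl1p0}=1+p(x-1)$, and therefore
\begin{equation}\label{eq:lower}
\frac{E_{\spl MpN}}{1+p(x-1)}=E_{\spl{M-1}pN}.
\end{equation}
Integrating \eqref{eq:derivative} gives \eqref{eq:open}. Replacing $M$ by $M+1$ in
\eqref{eq:open} gives \eqref{eq:closed}.
\end{proof}

The hypothesis on $w$ enters only through the next lemma.

\begin{lemma}
Let $w\in S_n$ be starlike, with $w(k)=n$. Let $v\in S_{n-1}$ be obtained by
deleting the entry $n$ and then, any number of times, exchanging two adjacent
entries which are in increasing order and occupy positions $\geq k$. Then $v$ is
starlike, and the word $v(k)\cdots v(n-1)$ has at most one ascent.
\end{lemma}

\begin{proof}
A subword of a star is a star. Exchanging an adjacent increasing pair destroys
that pair and creates no new one, so it also takes stars to stars. The word
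$T=v(k)\cdots v(n-1)$ comes from the tail of $n$ in $w$ by such exchanges, so $T$
is a star. If $e$ is a letter of $T$, its tail in $v$ is a subword of $T$. If $e$
is not a letter of $T$, then each exchange either leaves the tail of $e$ unchanged
or exchanges an adjacent increasing pair in it. Hence $v$ is starlike.

Two ascents of $T$ would have to share a letter, and so would form an increasing
triple. The three pairs in such a triple have no common letter. Thus $T$ has at
most one ascent.
\end{proof}

We now prove Theorem 2 by induction on $n$. For $n=1$, the value in question is
$1$. Let $n\geq2$, let $k$ be the position of $n$ in $w$, and let $c=c(w)$. Note
that $c\geq k$. Let $v_0\in S_{n-1}$ be obtained from $w$ by deleting $n$.

If $k=n$, then $c=n$, so $M_1,\dots,M_{n-1}$ are admissible for $v_0$. In this
case $\lp w;M_1,\dots,M_n\rp=\lp v_0;M_1,\dots,M_{n-1}\rp$, and we are done.

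Suppose that $k<n$. Then $\pi_w=\pi_{v_0}\pi_{n-1}\cdots\pi_k$, and $\pi_{v_0}$
does not involve $x_n$. Taking $\varphi_j=E_{M_j}$ in Section 2, we have
$$\lp w;M_1,\dots,M_n\rp=\ev\pi_{v_0}h_{n-1}.$$
Apply \eqref{eq:descent} or \eqref{eq:ascent} for $m=n-1,n-2,\dots,k+1$ in
succession, and then insert the formula for $h_k$. The result is a finite sum of
terms of the form
\begin{equation}\label{eq:term}
\ev\pi_v\bigl(F_1(x_1)\cdots F_{n-1}(x_{n-1})\bigr),\qquad
F_j\in\{\varphi_j,\ B_j,\ B_j^\circ\}.
\end{equation}
We call the index $j$ {\it fixed}, {\it closed} or {\it open} in these three
respective cases. The indices $j<k$ are fixed, and $k$ is closed. An index $m>k$
is closed if the current permutation has a descent at $m-1$ when $m$ is reached.
Otherwise, either $m$ is open and the permutation is left alone, or $m$ is fixed
and the entries in positions $m-1$ and $m$ are exchanged. Lemma 2 applies to
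every permutation which occurs along the way. In particular, $v$ is starlike.

It suffices to show that each term \eqref{eq:term} lies in $R_+$. We claim that
each term has the following two properties:
\begin{enumerate}
\item[A)] If $m$ is open, then $m<c$.

\item[B)] If $j<c(v)$, then either $j$ is fixed and $j<c$, or $j$ is closed and
$j+1<c$.
\end{enumerate}

Since $v_0(j)=w(j+1)$ for $j\geq k$, the entries of $v_0$ in positions
$\geq\max(k,c-1)$ are decreasing. Hence every index $m\geq c$ is closed, which
proves A.

For B, suppose first that some index $m$ is open. When $m$ is reached, the current
permutation has an ascent at $m-1$, and by Lemma 2 it has no other ascent at a
position $\geq k$. So the indices $k,\dots,m-1$ are closed, the current
permutation is $v$, and $c(v)=m$. As $m<c$, property B follows.

Suppose next that no index is open. If $c=k$, then $v=v_0$ and $c(v)\leq k$, and B
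holds because the indices $j<k$ are fixed. If $c>k$, then $c\geq k+2$, because $w$
has a descent at $k$ and an ascent at $c-1$. Thus $v_0$ has an ascent at
$c-2\geq k$. The current permutation is still $v_0$ when the index $c-1$ is
reached. So this index is not closed, and hence it is fixed. The entries in
positions $\geq c$ are never moved, so $c(v)\leq c$. Any $j<c(v)$ therefore either
equals the fixed index $c-1$, or is fixed or closed and satisfies $j+1<c$. This
proves B.

Now apply Lemma 1 to each closed or open index $j$, with its own variable of
integration $p_j$. The term \eqref{eq:term} becomes
\begin{equation}\label{eq:integral}
\int\Bigl(\prod_{j\text{ not fixed}}\beta_j\Bigr)\,
\lp v;N_1,\dots,N_{n-1}\rp\prod_{j\text{ not fixed}}dp_j,
\end{equation}
where the integral is over a unit cube, and
$$\begin{array}{lll}
N_j=M_j& &\text{if $j$ is fixed,}\\[2pt]
N_j=\spl{M_j}{p_j}{M_{j+1}},&\beta_j=M_j(p_j)-M_{j+1}(p_j)+1
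&\text{if $j$ is closed,}\\[2pt]
N_j=\spl{M_j-1}{p_j}{M_{j+1}},&\beta_j=M_j(p_j)-M_{j+1}(p_j)
&\text{if $j$ is open.}
\end{array}$$
Every $\beta_j$ lies in $R_+$. For closed $j$ this is condition (i) of
admissibility, and for open $j$ it follows from condition (ii) and A.

It remains to check that $N_1,\dots,N_{n-1}$ are admissible for $v$. Fix $p$, and
write
$$N_j(p)=M_{j'}(p)-\epsilon_j,$$
as the table prescribes. Here $j'\in\{j,j+1\}$, with $j'=j$ if $j$ is fixed. Also,
$\epsilon_j=1$ if $j$ is open and $j'=j$, and $\epsilon_j=0$ otherwise. Let $i<j$.
Then $i'\leq j'$, and
$$N_i(p)-N_j(p)\succeq M_{i'}(p)-M_{j'}(p)-\epsilon_i.$$
If $\epsilon_i=0$, the right-hand side is $\succeq-1$ by (i). If $\epsilon_i=1$,
then $i'=i<c$ by A, and the right-hand side is $\succeq-1$ by (ii). Finally, if
$i<c(v)$, then $\epsilon_i=0$ and $i'<c$ by B, and the right-hand side is
$\succeq0$ by (ii).

By induction, the integrand of \eqref{eq:integral} lies in $R_+$ at every point of
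the cube. Hence so does the integral, and Theorem 2 is proved.
\end{proof}

We can now deduce Theorem 1.

\begin{proof}
Adding a constant to all the $\lambda_j$ does not change \eqref{eq:D}, so we may
assume that $\lambda_n=0$. Take $R=\R[a_1,\dots,a_{n-1}]$, and let $M_j$ be the
constant profile $a_j+\dots+a_{n-1}$. These profiles are admissible for every
permutation. When the $a_i$ are specialized to nonnegative integers, $E_{M_j}$
becomes $x^{\lambda_j}$, and so the polynomial $\lp w;M_1,\dots,M_n\rp$ takes the
value $D_w(\lambda)$. By Theorem 2, its coefficients are nonnegative.
\end{proof}

\begin{example}
Let $w=312$, so that $k=1$ and $v_0=12$. The index $1$ is closed, with
$\beta_1=a_1+1$. If the index $2$ is open, then $v=12$, and the term is
$(a_1+1)a_2$. If it is fixed, then $v=21$, and \eqref{eq:closed} gives
$\lp21;\spl{\lambda_1}p{\lambda_2},\lambda_2\rp=1+pa_1$. Integrating over $p$ and
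adding the two terms, we obtain
$$D_{312}=(a_1+1)\left(a_2+1+\tfrac12a_1\right).$$
\end{example}

\section{A formula for arbitrary permutations}

So far we have spliced profiles only after setting one variable equal to $1$. In
this section we splice without doing so. The formula which results holds for all
$w$, although its terms need not be positive.

Let $w=s_{i_\ell}\cdots s_{i_1}$ be a reduced word, numbered so that $\pi_{i_1}$
acts first. Let $P_i$ and $Q_i$ be the affine maps of $\R^n$ which change only the
coordinates $i$ and $i+1$, according to the rules
$$P_i:(\nu_i,\nu_{i+1})\mapsto(\nu_i,\ \nu_{i+1}-1),\qquad
Q_i:(\nu_i,\nu_{i+1})\mapsto(\nu_{i+1},\ \nu_i+1).$$
Given $\sigma\in S_\ell$ and $1\leq r\leq\ell$, define a vector $\nu^{\sigma,r}$ as
follows. Start with $\lambda$. For $j=1,\dots,r-1$ in turn, apply $P_{i_j}$ if
$\sigma(j)>\sigma(r)$, and apply $Q_{i_j}$ if $\sigma(j)<\sigma(r)$.

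\begin{theorem}
For every $w\in S_n$ and every reduced word for $w$,
$$D_w(\lambda)=\frac1{\ell!}\sum_{\sigma\in S_\ell}\ \prod_{r=1}^\ell
\bigl(\nu^{\sigma,r}_{i_r}-\nu^{\sigma,r}_{i_r+1}+1\bigr).$$
\end{theorem}

\begin{proof}
Write $y=x_i$ and $z=x_{i+1}$. We first show that, for any profiles $M$ and $N$,
\begin{multline}\label{eq:two}
\pi_i\bigl(E_M(y)E_N(z)\bigr)\\
=\int_0^1\bigl(M(p)-N(p)+1\bigr)\,E_{\spl MpN}(y)\,E_{\spl{N-1}p{M+1}}(z)\,dp.
\end{multline}
Put $H(p)=E_{\spl{M+1}pN}(y)\,E_{\spl Np{M+1}}(z)$. The left-hand side of
\eqref{eq:two} is $(H(1)-H(0))/(y-z)$. By \eqref{eq:derivative},
$$H'(p)=\bigl(M(p)-N(p)+1\bigr)\,
\frac{y-z}{(1+p(y-1))(1+p(z-1))}\,H(p).$$
Applying \eqref{eq:lower} in each variable and integrating, we obtain
\eqref{eq:two}.

Now start with the constant profiles $\lambda_1,\dots,\lambda_n$, apply
\eqref{eq:two} to $\pi_{i_1},\dots,\pi_{i_\ell}$ with variables of integration
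$p_1,\dots,p_\ell$, and then apply $\ev$. The $j$th step changes the vector of
values of the profiles at a point $p$ by $P_{i_j}$ if $p<p_j$, and by $Q_{i_j}$
otherwise. The factor contributed by the $r$th step is computed from these values
at $p=p_r$. Hence, on the region where $p_1,\dots,p_\ell$ are in the same relative
order as $\sigma(1),\dots,\sigma(\ell)$, the integrand is the product in the
statement. Each of these regions has volume $1/\ell!$.
\end{proof}

The left-hand side of \eqref{eq:two} is symmetric in $y$ and $z$. We are therefore
free to put the splice $\spl MpN$ in either of the positions $i$ and $i+1$, and
$\spl{N-1}p{M+1}$ in the other. This freedom is enough to handle the toric
Schubert varieties, which are those $X_w$ for which a reduced word of $w$ has no
repeated letter \cite{Kar}.

\begin{corollary}
If $w$ has a reduced word with no repeated letter, then $D_w(\lambda)$ has
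nonnegative coefficients as a polynomial in $a_1,\dots,a_{n-1}$.
\end{corollary}

\begin{proof}
Start with the constant profiles $\lambda_j=a_j+\dots+a_{n-1}$, and apply
\eqref{eq:two} to each letter in turn. When applying $\pi_i$, put $\spl MpN$ in
position $i$ if $\pi_{i-1}$ is still to be applied, and in position $i+1$
otherwise. We claim that, just before $\pi_i$ is applied, the profiles in
positions $i$ and $i+1$ satisfy
$$M_i(p)\succeq\lambda_i-1,\qquad \lambda_{i+1}\succeq M_{i+1}(p)$$
for all $p$. The factor $M_i(p)-M_{i+1}(p)+1$ is then $\succeq a_i$, and the
corollary follows.

We prove the claim by induction on the number of steps. Position $i+1$ can have
been changed only by $\pi_{i+1}$. In that case it received a splice of
$\lambda_{i+1}$ with a profile whose values are $\preceq\lambda_{i+2}$, and the
second inequality holds. Position $i$ can have been changed only by $\pi_{i-1}$.
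If $\pi_{i-2}$ was still to be applied at that time, then $\pi_{i-1}$ acted on the
constants $\lambda_{i-1}$ and $\lambda_i$, and position $i$ received a profile with
values $\lambda_i-1$ and $\lambda_{i-1}+1$. If not, position $i$ received a splice
of a profile whose values are $\succeq\lambda_{i-1}-1$ with the constant
$\lambda_i$. Either way, the first inequality holds.
\end{proof}

\section{The remaining cases}

The expansion \eqref{eq:integral} is valid for every permutation, starlike or
not, and it can always be iterated. What we lose in general is the sign of the
factors $\beta_j$. An open index lowers one profile by $1$ on an initial segment
of $[0,1]$. If there is another ascent further to the right, the lowered values
may reach it at a later stage, and the factor $M_j(p)-M_{j+1}(p)$ attached to an
open index may then equal $-1$. The resulting negative term would have to be
compensated by the second term of \eqref{eq:ascent}, which belongs to a different
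permutation. We do not know how to make this comparison in general, and for
arbitrary $w$ the conjecture of Alexandersson and Alhajjar remains open.

\end{document}
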